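\documentclass[11pt,twoside,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sect}[1]{\par\vspace{1cm}\textbf{{\large #1}}\par\nopagebreak\vspace{.5cm}}

\begin{document}

\title{On the classification of calibrated sub-actions \\ for continuous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garibaldi and Lopes showed that the calibrated sub-actions of a H\"older potential on a transitive subshift of finite type correspond isometrically to the functions on the non-wandering set that are dominated by the Ma\~n\'e potential. We classify the calibrated sub-actions of every continuous potential, without assuming transitivity. Domination is replaced by a system of min-plus equations on the Mather set.

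We then determine, up to isomorphism, all the sets of calibrated sub-actions that occur on a given infinite transitive subshift of finite type. They are exactly the closed min-plus cones of functions $F$ for which $F\circ\sigma-F$ is uniformly bounded above. In particular, every closed min-plus cone of bounded oscillation occurs, and no modification of the Ma\~n\'e potential can restore the classification by domination.
\end{abstract}

\sect{1. The Classification Problem}

Let $\sigma:\Sigma\to\Sigma$ be a one-sided subshift of finite type whose transition matrix has no zero row or column. Fix $\lambda\in(0,1)$ and put $d(x,x')=\lambda^k$, where $k\ge0$ is the first index at which $x$ and $x'$ differ. We write $[w]$ for the cylinder defined by a word $w$. Spaces of functions carry the uniform norm.

We adopt the holonomic model of Garibaldi and Lopes \cite{GL}. The points of the natural extension $\hat\Sigma$ are written $(y,x)=(\ldots,y_1,y_0\,|\,x_0,x_1,\ldots)$, and $\tau(y,x)=\tau_y(x)=(y_0,x_0,x_1,\ldots)$. A probability on $\hat\Sigma$ is holonomic if it has the same image under $\tau$ as under the projection $(y,x)\mapsto x$. For a potential $A\in C^0(\hat\Sigma)$, let $\beta_A$ be the largest integral of $A$ against a holonomic probability.

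\begin{definition}
We denote by $\Cal(A)$ the set of calibrated sub-actions of $A$, that is, of functions $u\in C^0(\Sigma)$ such that
$$u(x)=\min_{y:\,(y,x)\in\hat\Sigma}\,[u(\tau_y(x))-A(y,x)+\beta_A]\qquad\text{for all }x\in\Sigma.$$
\end{definition}

In terms of the continuous \emph{cost}
$$c(z)=\beta_A-\max\{A(y,\sigma z):\tau_y(\sigma z)=z\},$$
this equation reads
\begin{equation}\label{cal}
u(x)=\min_{\sigma z=x}\,[u(z)+c(z)].
\end{equation}
The projection $\mu$ of a holonomic probability $\hat\mu$ is $\sigma$-invariant and satisfies $\int c\,d\mu\le\beta_A-\int A\,d\hat\mu$. Conversely, a Borel choice of the best $y$ lifts each invariant $\mu$ to a holonomic probability for which equality holds. Hence the least integral of $c$ against an invariant probability is $0$, and the minimizing probabilities are the projections of the maximizing holonomic ones. Any continuous $c$ with this normalization is the cost of the potential $-c\circ\tau$. We write $\Cal(c)$ for the set of continuous solutions of \eqref{cal}.

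A \emph{path from $x$} is a finite or infinite sequence $x=x^0,x^1,\ldots$ with $\sigma x^t=x^{t-1}$. The cost of $x^0,\ldots,x^n$ is $\sum_{t=1}^nc(x^t)$. A path is \emph{calibrated} by $u$ if $u(x^{t-1})=u(x^t)+c(x^t)$ at every step.

\begin{definition}
The Mather set $M(A)$ is the closure of the union of the supports of the minimizing probabilities. The Ma\~n\'e potential is $S=\lim_{\epsilon\to0}S^\epsilon$, where $S^\epsilon(p,x)\in[-\infty,+\infty]$ is the infimum of the costs of the paths from $x$ with $n\ge1$ and $d(x^n,p)<\epsilon$.
\end{definition}

This is the function $S_A$ of \cite{GL}, which goes back to \cite{CLT}. It is lower semicontinuous in $p$. Suppose that $\Sigma$ is transitive and $A$ is H\"older, and let $\Omega(A)=\{p:S(p,p)=0\}$. The classification theorem of \cite{GL} says that restriction to $\Omega(A)$ is an isometric bijection from $\Cal(A)$ onto the set of continuous functions satisfying
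\begin{equation}\label{dom}
f(q)-f(p)\le S(p,q).
\end{equation}
Its Lagrangian model is due to Contreras \cite{Contreras}, and it was refined in \cite{GLT}. Li and Sun \cite{LS} extended it to H\"older potentials over open expanding maps that need not be transitive. Jiang, Li and Sun \cite{JLS} carried the representation theory over to Dini potentials. The existence of calibrated sub-actions under the Walters condition is due to Bousch \cite{Bousch}. In terms of moduli of continuity one can go no further: every concave modulus that is not Dini admits potentials with no bounded sub-action \cite{JZZ,JZ}.

We therefore consider individual potentials, and assume only continuity. In section 2 we show that $\Cal(A)$ is isometric to the set of continuous solutions on $M(A)$ of the equations
$$f(q)=\min_{p\in M(A)}[f(p)+\xi(p)],$$
where $\xi$ runs over the limits of $S(\cdot,x_n)$ as $x_n\to q$. The main step is that a bounded solution of \eqref{cal} which is continuous at the points of the Mather set is continuous everywhere. For H\"older potentials we recover the theorem of \cite{GL}.

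One might hope to reduce these equations to \eqref{dom} with a better kernel in place of $S$. To settle this, we determine which sets of solutions are possible.

\begin{definition}
A cone is a non-empty closed subset of $C^0(Q)$, with $Q$ a compact metric space, which is stable under taking the minimum of two functions and under adding real constants. An isomorphism of cones is a bijection commuting with these two operations.
\end{definition}

Isomorphisms preserve order, and so they are isometries. If $\Cal(A)$ is non-empty, it is a cone, and its elements satisfy $u\circ\sigma\le u+\max c$. Our second result is that these evident properties are the only ones. On an infinite transitive $\Sigma$, every cone whose elements obey a common bound $F\circ\sigma\le F+C$ is isomorphic to some $\Cal(A)$. In section 3 we state this theorem and reduce it to cones defined by inequalities in three variables. In section 4 we build a potential with a very large set of calibrated sub-actions. In section 5 we cut this set down by the prescribed inequalities.

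\sect{2. Calibrated Sub-actions and Boundary Kernels}

Fix $A\in C^0(\hat\Sigma)$ and a closed set $K\supset M(A)$. The basic choice is $K=M(A)$. We call $K$ \emph{accessible} if $\bigcup_{n\ge0}\sigma^n(O)=\Sigma$ for every neighbourhood $O$ of $K$. This always holds when $\Sigma$ is transitive. For $f\in C^0(K)$, put
$$u_f(x)=\min_{p\in K}\,[f(p)+S(p,x)]\in[-\infty,+\infty].$$

Recall that functions $\xi_n:K\to[-\infty,+\infty]$ $\Gamma$-converge to $\xi$ if, at each $p$, one has $\liminf\xi_n(p_n)\ge\xi(p)$ for every sequence $p_n\to p$, and $\xi_n(p_n)\to\xi(p)$ for some such sequence. On a compact metric space, every sequence has a $\Gamma$-convergent subsequence. The limit is lower semicontinuous, and $\inf(f+\xi_n)\to\min(f+\xi)$ for each continuous $f$ (see \cite[Chapters 6--8]{DalMaso}).

\begin{definition}
A boundary kernel at $q\in K$ is a $\Gamma$-limit of functions $S(\cdot,x_n)|_K$, where $x_n\in\Sigma$ and $x_n\to q$. Constant sequences are allowed.
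\end{definition}

The definition is in the spirit of the max-plus Martin boundary \cite{AGW}. We can now state the classification theorem.

\begin{theorem}\label{classification}
Let $A$ be any continuous potential. If $K$ is not accessible, then $\Cal(A)$ is empty. If $K$ is accessible, then $u\mapsto u|_K$ is an isometric bijection from $\Cal(A)$ onto the set of functions $f\in C^0(K)$ such that
\begin{equation}\label{bdry}
f(q)=\min_{p\in K}\,[f(p)+\xi(p)]
\end{equation}
for every $q\in K$ and every boundary kernel $\xi$ at $q$. Its inverse is $f\mapsto u_f$.
\end{theorem}

By the facts just recalled, the system \eqref{bdry} is equivalent to
\begin{equation}\label{lim}
u_f(x_n)\to f(q)\quad\text{whenever }x_n\to q\in K.
\end{equation}
The proof of the theorem uses a lemma and two propositions.

\begin{lemma}\label{recurrence}
If the costs of the initial segments of an infinite path are bounded above, then the path accumulates at a point of $M(A)$.
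\end{lemma}

\begin{proof}
Let $\mu$ be a limit point of $\frac1n\sum_{t=1}^n\delta_{x^t}$. It is invariant and $\int c\,d\mu\le0$, so it is minimizing. Every point of its support is an accumulation point of the path.
\end{proof}

The first proposition is the representation formula of \cite{GL}, whose proof needs no regularity. That the Mather set determines the solutions is a familiar principle of weak KAM theory \cite{Fathi,MT}.

\begin{proposition}\label{representation}
If $u\in\Cal(A)$ and $f=u|_K$, then $u=u_f$ and $K$ is accessible.
\end{proposition}

\begin{proof}
Any path from $x$ costs at least $u(x)-u(x^n)$. Since $u$ is continuous, $u(x)\le u(p)+S(p,x)$ for all $p$. Now take an infinite calibrated path from $x$. Its initial segments cost exactly $u(x)-u(x^n)$, so by lemma~\ref{recurrence} it accumulates at some $p\in M(A)$. Then $S(p,x)\le u(x)-u(p)$. This proves both claims.
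\end{proof}

The second proposition compares the two semicontinuous envelopes of a solution, a device from the theory of viscosity solutions \cite{BP}.

\begin{proposition}\label{propagation}
Let $u:\Sigma\to\mathbb R$ be a bounded solution of \eqref{cal} which is continuous at every point of $M(A)$. Then $u$ is continuous.
\end{proposition}

\begin{proof}
Let $u^*$ and $u_*$ be the upper and lower semicontinuous envelopes of $u$. The symbols that can be prepended to a point depend only on its first coordinate. Passing to the limit in \eqref{cal}, we thus get
$$u^*(x)\le\min_{\sigma z=x}[u^*(z)+c(z)],\qquad u_*(x)\ge\min_{\sigma z=x}[u_*(z)+c(z)].$$
Given $x$, choose an infinite path from $x$ with $u_*(x^{t-1})\ge u_*(x^t)+c(x^t)$ for all $t$. The upper semicontinuous function $\delta=u^*-u_*\ge0$ is non-decreasing along this path. Since $u_*$ is bounded, lemma~\ref{recurrence} gives an accumulation point $q\in M(A)$. Hence $\delta(x)\le\delta(q)=0$.
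\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
By proposition~\ref{representation}, restriction is injective and its values satisfy \eqref{lim}. It is isometric, because $\|u_f-u_g\|\le\|f-g\|$. It remains to show that $u_f\in\Cal(A)$ when $K$ is accessible and $f$ satisfies \eqref{lim}. Note that \eqref{lim} says that $u_f=f$ on $K$ and that $u_f$ is continuous at the points of $K$.

Splitting off the first step of a path and letting $\epsilon\to0$, we find
$$S(p,x)=\min_{\sigma z=x}\big[c(z)+\min\{S(p,z),I(p,z)\}\big],$$
where $I(p,z)=0$ if $z=p$ and $I(p,z)=+\infty$ otherwise. Add $f(p)$ and minimize over $p\in K$. As $u_f=f$ on $K$, it follows that $u_f$ solves \eqref{cal} in the extended reals.

We now show that $u_f$ is bounded. Choose an open set $O\supset K$ on which $|u_f|\le b<\infty$. Finitely many of the open sets $\sigma^n(O)$ cover $\Sigma$, and $u_f\circ\sigma\le u_f+c$, so $u_f$ is bounded above. The same inequality shows that a path with both ends in $O$ costs at least $-2b$. The paths that avoid $O$ also have costs bounded below. Otherwise there would be arbitrarily long such paths of negative cost, and their empirical measures would accumulate at a minimizing probability supported outside $O$. Cutting a path at its first visit to $O$, we conclude that $S$ is bounded below on $K\times\Sigma$, and so $u_f$ is bounded below.

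Proposition~\ref{propagation} now shows that $u_f$ is continuous.
\end{proof}

Suppose that $A$ is H\"older and $\Sigma$ is transitive, and take $K=\Omega(A)$. By \cite{GL}, this is a closed set containing $M(A)$, and the functions $S(p,\cdot)$, $p\in K$, are uniformly H\"older. The only boundary kernel at $q$ is then $S(\cdot,q)$. Since $S(q,q)=0$, the equations \eqref{bdry} reduce to \eqref{dom}.

More generally, a classification by domination requires regularity only along the Mather set. Let $\Delta_k$ be the supremum of $\big|\sum_{t<n}(c(\sigma^tz)-c(\sigma^tp))\big|$ over all $n\ge1$, $p\in M(A)$ and $z\in\Sigma$ such that $z$ and $p$ share their first $n+k$ symbols. For $p,q\in M(A)$, let $\underline S(p,q)$ be the lower limit of $S(p',x)$ as $p'\to p$ in $M(A)$ and $x\to q$ in $\Sigma$, constant sequences being allowed.

\begin{corollary}
Suppose that $\Sigma$ is transitive and $\Delta_k\to0$. Then a function $f\in C^0(M(A))$ extends to a calibrated sub-action if, and only if, $f(q)-f(p)\le\underline S(p,q)$ for all $p,q\in M(A)$. In particular, $A$ has a calibrated sub-action as soon as it has a continuous sub-action, that is, a continuous $v$ with $v\circ\sigma\le v+c$.
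\end{corollary}

\begin{proof}
Let $q\in M(A)$, $k\ge1$, $d(x,q)\le\lambda^k$ and $0<\epsilon<\lambda^k$. Some ergodic minimizing probability $\mu$ charges the ball $B$ of radius $\epsilon$ about $q$. As $\int c\,d\mu=0$, Atkinson's theorem \cite{Atkinson} provides $p\in B\cap\operatorname{supp}\mu$ and arbitrarily large $n$ with $\sigma^np\in B$ and $|\sum_{t<n}c(\sigma^tp)|<\epsilon$. Prepending $p_0\cdots p_{n-1}$ to $x$ gives $S^\epsilon(q,x)\le\epsilon+\Delta_k$. Hence $S(q,x)\le\Delta_k$, and $\limsup_{x\to q}u_f(x)\le f(q)$ for every $f$. On the other hand, by compactness,
$$\liminf_{x\to q}u_f(x)=\min_p\,[f(p)+\underline S(p,q)].$$
So \eqref{lim} is equivalent to the stated inequalities. The restriction of a continuous sub-action satisfies them.
\end{proof}

Without such a hypothesis, \eqref{dom} may be insufficient even when $\Cal(A)\ne\emptyset$, as a potential of Hofbauer type \cite{Hofbauer} shows. Let $a_n\downarrow0$ with $\sum a_n=\infty$. On $\{0,1\}^{\mathbb N}$, put $c=a_n$ on $[0^n1]$ for $n\ge1$, and $c=0$ elsewhere. Then $M(A)=\Omega(A)=\{0^\infty,1^\infty\}$. Moreover $S(1^\infty,\cdot)=0$, while $S(0^\infty,x)=+\infty$ for $x\ne0^\infty$. Condition \eqref{dom} asks only for $f(0^\infty)\le f(1^\infty)$, but \eqref{bdry} forces equality.

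\sect{3. Cones of Calibrated Sub-actions}

The rest of the paper is devoted to the following theorem.

\begin{theorem}\label{realization}
Let $\Sigma$ be an infinite transitive subshift of finite type. For a cone $V$, the following are equivalent.
\begin{enumerate}
\item[(a)] $V$ is isomorphic to $\Cal(A)$ for some $A\in C^0(\hat\Sigma)$.
\item[(b)] $V$ is isomorphic to a cone $V'\subset C^0(\Sigma')$, with $\Sigma'$ a transitive subshift of finite type, such that
$$\sup\{F(\sigma x)-F(x):F\in V',\ x\in\Sigma'\}<\infty.$$
\end{enumerate}
They hold whenever $\sup_{F\in V}(\max F-\min F)<\infty$.
\end{theorem}

In finite dimension, closed cones are known to be fixed point sets of operators arising from games with two players \cite{AGV}. Equation \eqref{cal} has only one player, and for regular potentials it produces only the special cones \eqref{dom}. The theorem shows how much changes for continuous potentials.

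\begin{corollary}
On every infinite transitive subshift of finite type there is a continuous potential $A$ such that $\Cal(A)$ is non-empty and is not isomorphic to any cone of the form
$$\{f\in C^0(Q):f(q)-f(p)\le\Phi(p,q)\text{ for all }p,q\in Q\},$$
whatever the compact metric space $Q$ and the kernel $\Phi$.
\end{corollary}

\begin{proof}
Such a cone is stable under maxima and minima, so it is a distributive lattice. Apply theorem~\ref{realization} to
$$V=\{f\in\mathbb R^3:\min(f_1,f_2)\le f_3,\ \max f-\min f\le1\}.$$
This cone contains the basis vectors $e_1,e_2,e_3$, and the least upper bound of $e_1$ and $e_2$ in $V$ is $(1,1,1)$. Thus $e_3\wedge(e_1\vee e_2)=e_3$, whereas $(e_3\wedge e_1)\vee(e_3\wedge e_2)=0$.
\end{proof}

We prepare the proof of the theorem with three lemmas. In them, and in what follows, a cost is any continuous function.

\begin{lemma}\label{forget}
Suppose that the same words can be prepended to $x$ and to $x'$, and that $c(wx)=c(wx')$ for each such non-empty word $w$. Then $U(x)=U(x')$ for all $U\in\Cal(c)$.
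\end{lemma}

\begin{proof}
Iterating \eqref{cal} gives $|U(x)-U(x')|\le\max_{|w|=n}|U(wx)-U(wx')|$, which tends to $0$.
\end{proof}

The next lemma allows us to work on full shifts.

\begin{lemma}\label{coding}
Let $\Sigma$ be infinite and transitive, and let $\mathcal A$ be a finite alphabet.
\begin{enumerate}
\item[(i)] There is a continuous surjection $\Theta:\Sigma\to\mathcal A^{\mathbb N}$ such that $\Theta(\sigma z)$ is always $\Theta(z)$ or $\sigma\Theta(z)$.
\item[(ii)] For each cost $c'$ on $\mathcal A^{\mathbb N}$ with $\Cal(c')\ne\emptyset$, there is a cost $c$ on $\Sigma$ with $\Cal(c)$ isomorphic to $\Cal(c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose two distinct words $P,Q$ that begin with the symbol $1$, contain no other $1$, and are such that $P1$ and $Q1$ are allowed. For $a\in\mathcal A$, put $W_a=PPPQ\,J_a\,Q$, where the $J_a$ are distinct concatenations of equally many blocks $PQ$ or $QP$. These words have a common length $\ell$.

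Call $z$ \emph{marked} if it begins with some $W_a1$. Any $W_a1$ splits uniquely at its symbols $1$, contains three consecutive blocks $P$ only at the start, and has $Q$ as its last block. So two marked points on an orbit are at least $\ell$ steps apart. Call $z$ \emph{late} if none of $z,\ldots,\sigma^{\ell-1}z$ is marked. A marked point emits its letter $a$, a late point emits a fixed letter of $\mathcal A$, and other points emit nothing. Let $\Theta(z)$ be the sequence of letters emitted along the orbit of $z$. One of any $\ell$ consecutive iterates emits, and $\Theta(W_{s_0}W_{s_1}\cdots)=s$. This proves (i).

Put $c=c'\circ\Theta$ at marked points, $c=c'\circ\Theta+1$ at late points, and $c=0$ elsewhere. A path projects under $\Theta$ to a path, after repetitions are removed. Its cost is the cost of its projection plus the number of late points at positive times. If $x$ is marked, the path from $x$ to $W_ax$ has no late point, and every other path from $x$ to a first marked point has one.

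Let $U\in\Cal(c)$. By lemma~\ref{forget}, $U=u\circ\Theta$ at marked points, where $u(s)=U(W_{s_0}W_{s_1}\cdots)$ is continuous. Prepending the words $W_a$ shows that $u\circ\sigma\le u+c'$. Thus the cost of a path tends to infinity with its number of late points, and every infinite calibrated path meets a marked point at a positive time. Therefore
\begin{equation}\label{marked}
U(x)=\inf\Big[\sum_{t=1}^nc(x^t)+u(\Theta x^n)\Big],
\end{equation}
taken over the paths from $x$ whose first marked point at a positive time is $x^n$, and the infimum is attained. For marked $x$, a minimizing path has no late point. Hence $u\in\Cal(c')$.

Conversely, given $u\in\Cal(c')$, define $U$ by \eqref{marked}. It is bounded above by transitivity, and the bracket is at least $\min u+n-\ell$. Only boundedly many $n$ matter, so $U$ is continuous. It equals $u\circ\Theta$ at marked points, and splitting off the first step gives \eqref{cal}. Thus $U\mapsto u$ is an isomorphism.
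\end{proof}

From now on, $X=\{0,1\}^{\mathbb N}$ is the full shift, and $Y$ is the Cantor set of sequences of bits $\omega=(\omega_1,\omega_2,\ldots)$. A map $\gamma:Y\to Y$ is \emph{causal} if, for each $j$, the bit $\gamma(\omega)_j$ depends only on $\omega_1,\ldots,\omega_{j-1}$.

The third lemma puts a cone in a normal form. The last step of its proof is a version of the min-plus separation theorem \cite{CGQ}.

\begin{lemma}\label{normal}
Let $V\subset C^0(X)$ be a cone whose elements satisfy $F\circ\sigma\le F+C$, with $C\ge0$. Then $V$ is isomorphic to a cone $\widetilde V\subset C^0(Y)$ with two properties.
\begin{enumerate}
\item[(i)] There are constants $C_j\ge2$ and causal maps $\gamma_v:Y\to[v]$, one for each non-empty binary word $v$, such that every $G\in\widetilde V$ satisfies
\begin{equation}\label{harnack}
G\le G\circ\gamma_v+C_{|v|}\qquad\text{for all }v.
\end{equation}
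\item[(ii)] There is a non-empty closed set $\mathcal F\subset Y^3\times[-1,1]$ such that $G\in C^0(Y)$ belongs to $\widetilde V$ if, and only if,
\begin{equation}\label{ternary}
\min\{G(\omega^1),G(\omega^2)\}\le G(\omega^0)+t\qquad\text{for all }(\omega^0,\omega^1,\omega^2,t)\in\mathcal F.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider as data a number $\theta\in[0,1]$ and, for each finite binary word $w$, a bit $b_w$ and a number $\theta_w\in[0,\infty]$. Code each number by a sequence of bits, using a continuous surjection. List all the bits so that $b_w$ precedes $b_{w'}$ whenever $|w|<|w'|$. In this way each $\omega\in Y$ provides such data. For $s\in X$, write $s|n=s_0\cdots s_{n-1}$ and set
$$\xi_\omega(s)=\theta+\sum_{n\ge0:\ s_n\ne b_{s|n}}\theta_{s|n}.$$
This function is lower semicontinuous. It takes its minimum $\theta$ at the point $s(\omega)$ defined by $s_n=b_{s|n}$ for all $n$. Every lower semicontinuous $\xi:X\to[0,\infty]$ with $\min\xi\le1$ arises in this way. Indeed, choose $b_w$ so that $\xi$ has the same minimum on $[wb_w]$ as on $[w]$, and let $\theta_w$ be the increase of the minimum on the other half of $[w]$, or $0$ if $\xi=\infty$ on $[w]$.

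Put $\widetilde F(\omega)=\min(F+\xi_\omega)$. This is continuous in $\omega$ when $F$ is locally constant, hence for all $F\in C^0(X)$. The map $F\mapsto\widetilde F$ is isometric and commutes with minima and constants. Let $\widetilde V$ be the image of $V$.

(i) Given $j$, take $e\ge1$ such that the first $j$ bits involve only $\theta$ and words of length less than $e$. For $|v|=j$, define $\gamma_v(\omega)$ as follows. Its first $j$ bits are $v$. For $|w|\ge e$, it has a fixed code for $\theta_w=\infty$, and $b_w=s(\omega)_{|w|-e}$. Its other bits are $0$. This map is causal, by our ordering of the bits. The function $\xi_{\gamma_v(\omega)}$ is finite only at points $ws(\omega)$ with $|w|=e$. Hence, for $F\in V$,
$$\widetilde F(\omega)\le F(s(\omega))+1\le\widetilde F(\gamma_v(\omega))+Ce+1,$$
and we may take $C_j=Ce+2$.

(ii) Let $\mathcal F$ consist of all the tuples whose inequality holds throughout $\widetilde V$, and suppose that $G$ satisfies \eqref{ternary}. Then $G(\omega)$ depends only on $\xi_\omega$, so we may write $G(\xi)$. Also,
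$$G(\xi+t)=G(\xi)+t,\qquad G(\min\{\xi,\xi'\})=\min\{G(\xi),G(\xi')\}$$
whenever the functions involved have their minima in $[0,1]$. Use the first identity to extend $G$ to all lower semicontinuous $\xi$ with finite minimum. The second then holds when $\min\xi$ and $\min\xi'$ differ by at most $1$. It follows in general by induction, from
$$\min\{\xi,\xi'+r+1\}=\min\{\xi,\min\{\xi,\xi'+r\}+1\},$$
where $\min\xi=\min\xi'=0$ and $r\ge0$.

Let $\iota_s$ vanish at $s$ and equal $\infty$ elsewhere. It has a code depending continuously on $s$, so $F(s)=G(\iota_s)$ is continuous. The two identities give $G(\omega)=\widetilde F(\omega)$ whenever $\xi_\omega$ is finite at only finitely many points. Such $\omega$ are dense, by the construction in (i). So $G=\widetilde F$.

It remains to prove that $F\in V$. Fix $q\in X$ and $\epsilon\in(0,1)$. Let $\xi=\max F-F$, and let $\zeta$ equal $\xi$ at $q$ and $\xi+\epsilon$ elsewhere. Then $G(\xi)=G(\zeta)$, so the inequality $G(\xi)\le G(\zeta)-\epsilon$ is not among those in \eqref{ternary}. It must therefore fail for $\widetilde{F'}$, for some $F'\in V$. This means that
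$$F'(q)-F(q)<\min(F'-F)+\epsilon.$$
After adding a constant, we have $F'\ge F$ everywhere and $F'<F+\epsilon$ near $q$. By compactness, a finite minimum of such functions is within $\epsilon$ of $F$. As $V$ is closed, $F\in V$.
\end{proof}

\sect{4. A Potential with Memory}

Fix causal maps $\gamma_v:Y\to[v]$ and constants $C_j\ge2$. We want every function satisfying \eqref{harnack} to be the boundary value of a calibrated sub-action.

\begin{proposition}\label{memory}
There are a cost $c\ge0$ on $X$, a subshift $Z\subset X$ and a continuous surjection $\pi:Z\to Y$ with the following properties. The fibres $Z_\omega=\pi^{-1}(\omega)$ are minimal subshifts, and $c$ vanishes exactly on $Z$. For every $G\in C^0(Y)$ satisfying \eqref{harnack}, the function $G\circ\pi$ extends to an element of $\Cal(c)$.
\end{proposition}

Each point $x\in X$ will remember a state $m(x)\in Y$. Along a path the state changes only through the maps $\gamma_v$, and each change has the price $C_{|v|}$. These prices may be unbounded, while $c$ has to be continuous. We shall therefore collect each of them in advance, in many small instalments.

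We begin with $Z$. For irrational $\alpha\in(0,1)$, the Sturmian subshift of slope $\alpha$ is minimal. Its words of length $n$ are the words $(\lfloor\rho+(i+1)\alpha\rfloor-\lfloor\rho+i\alpha\rfloor)_{0\le i<n}$, $\rho\in\mathbb R$ (see \cite[Chapter 2]{Lothaire}). This set of words is a locally constant function of the irrational $\alpha$, and the number of ones in each word is within $1$ of $n\alpha$.

Start with a Cantor set $I_\emptyset$ of irrationals in $(0,1)$. Suppose that Cantor sets $I_v$ have been chosen for $|v|=j-1$, and pick two points in each. Take $n_j>n_{j-1}$, with $n_0=0$, so large that these $2^j$ slopes have pairwise disjoint sets of words of length $n_j$. Let $I_{v0},I_{v1}\subset I_v$ be relatively clopen neighbourhoods of the two points, of diameter at most $2^{-j}$, on which the words of length $n_j$ do not vary. Let $Z_\omega$ be the Sturmian subshift whose slope lies in all the sets $I_{\omega_1\cdots\omega_j}$. Then
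\begin{quote}
$Z_\omega$ and $Z_{\omega'}$ have the same words of length $n_j$ if $\omega$ and $\omega'$ share their first $j$ bits, and have no such word in common otherwise.
\end{quote}
It follows that $Z=\bigcup_\omega Z_\omega$ is closed and that $\pi$ is continuous. Define the \emph{vote} $\chi_j(x)$ to be $\omega_j$ if the first $n_j$ symbols of $x$ form a word of some $Z_\omega$, and $0$ otherwise.

Choose integers $N_j$ successively so that
\begin{equation}\label{scales}
(L_j+2n_j+3)\,\frac{C_j}{N_j}\le2^{-j},\qquad\text{where }L_j=\sum_{i<j}(2n_i+N_i^3).
\end{equation}
In particular $N_j>2n_j+3$. We now define, by induction on $j$, a locally constant \emph{window} $w_j(z)\in\{0,1\}^{N_j^3}$. The bit $m_j(z)$ is $1$ if this window contains a \emph{run}, meaning $N_j$ consecutive ones, and is $0$ otherwise. Call $z$ a \emph{jump of level $i$} if $i$ is the least index with $m_i(z)\ne m_i(\sigma z)$. The rules are these.
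\begin{itemize}
\item If $z$ is a jump of level $i<j$, put $v=m_1(z)\cdots m_i(z)$. Then $w_j(z)$ is the constant word with letter $\gamma_v(m(\sigma z))_j$.
\item Otherwise, $w_j(z)$ is the letter $\chi_j(z)$ followed by $w_j(\sigma z)$ with its last letter deleted.
\end{itemize}
By causality, the first rule involves only $m_1,\ldots,m_{j-1}$. Applying the rules at most $N_j^3$ times determines $w_j(z)$, which is therefore locally constant. We obtain a continuous map $m:X\to Y$. It satisfies $m(z)=m(\sigma z)$ if $z$ is not a jump, and
\begin{equation}\label{jump}
m(z)=\gamma_v(m(\sigma z))\quad\text{for some $v$ of length $i$, if $z$ is a jump of level $i$}.
\end{equation}
On $Z_\omega$, induction shows that $w_j$ is the constant word with letter $\omega_j$. So $m=\pi$ on $Z$.

Finally, we charge for votes that disagree with the memory:
$$g_j(z)=\begin{cases}C_j/N_j&\text{if }\chi_j(z)=1\text{ and }m_j(\sigma z)=0,\\ 3C_j/N_j^2&\text{if }\chi_j(z)=0\text{ and }m_j(\sigma z)=1,\\ 0&\text{otherwise,}\end{cases}$$
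and we set
$$c=d(\cdot,Z)+\sum_{j\ge1}g_j.$$
Since $0\le g_j\le C_j/N_j\le2^{-j}$, the cost $c$ is continuous. It vanishes exactly on $Z$, which is thus its Mather set.

Say that $x$ is \emph{settled on} a word $v$ of length $J$ if two conditions hold. Its first $n_J$ symbols form a word of $Z_\omega$ for $\omega\in[v]$, and $w_j(x)$ is the constant word with letter $v_j$ for each $j\le J$. The points settled on $v$ form a neighbourhood of $\pi^{-1}[v]$. The next two lemmas bound the Ma\~n\'e potential at these points.

\begin{lemma}\label{lower}
If $G\in C^0(Y)$ satisfies \eqref{harnack} and $x$ is settled on $v$, then $G(\pi p)+S(p,x)\ge\min_{[v]}G$ for all $p\in Z$.
\end{lemma}

\begin{proof}
Consider a path $x^0,\ldots,x^n$ from $x$. Suppose that $w_j(x^a)$ is a constant word and that no jump of level less than $j$ occurs at the times in $(a,b]$. We claim that, if $k$ jumps of level $j$ occur at these times, then
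\begin{equation}\label{paid}
\sum_{a<t\le b}g_j(x^t)\ge kC_j.
\end{equation}
Write $N=N_j$, and regard the letters of $w_j(x^a)$ as votes cast at times up to $a$. The window at a time in $[a,b]$ then lists the last $N^3$ votes.

Suppose that $m_j$ falls from $1$ to $0$ at time $t$. Then a run ended at time $t'=t-N^3+N-1$, and the votes at the times in $(t',t]$ contain no run. The votes at times $t'$ and $t'+1$ are $1$ and $0$, so $t'\ge a$. There are at least $N^2-1$ zeros among the votes in $(t',t]$, and $m_j=1$ on $[t',t)$. These zeros are charged at least $2C_j$ in total. The intervals $(t',t]$ belonging to different falls are disjoint. So each fall pays for itself and for the rise that may follow it. If the first jump is a rise, then $w_j(x^a)$ consisted of zeros. In that case the run causing the rise was charged $N\cdot C_j/N$. This proves \eqref{paid}.

Let $J=|v|$, and let $t_1$ be the first time of a jump of level at most $J$, with $t_1=n+1$ if there is none. Then $m(x^{t_1-1})\in[v]$. Take a jump of level $j$ at a time $t\ge t_1$, and the maximal interval $(a,b]$ containing $t$ with no jump of lower level. If $a>0$, then $x^a$ is a jump of lower level. If $a=0$, then $j\le J$. In both cases $w_j(x^a)$ is constant, so \eqref{paid} applies. Summing over levels and intervals, we see that the cost of the path is at least the sum of the prices $C_j$ of all the jumps from time $t_1$ on. By \eqref{jump} and \eqref{harnack},
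$$\min_{[v]}G\le G(m(x^{t_1-1}))\le G(m(x^n))+\sum_{t=1}^nc(x^t).$$
Since $G\circ m$ is continuous and $m(p)=\pi p$, the lemma follows.
\end{proof}

\begin{lemma}\label{upper}
There are numbers $\eta_J\to0$ such that, if $x$ is settled on a word $v$ of length $J\ge1$, then $S(p,x)\le\eta_J$ for some $p\in\pi^{-1}[v]$.
\end{lemma}

\begin{proof}
Suppose that a point $z$ is settled on a word $v'$ of length $j-1$, and let $\omega\in[v']$. Some point of $Z_\omega$ shares its first $n_{j-1}$ symbols with $z$. Take a path from that point inside $Z_\omega$, and prepend the same symbols to $z$. We call this \emph{following $\omega$}. The resulting points remain settled on $v'$, and the $g_i$ with $i<j$ vanish at them. Their distances to $Z$ add up to at most $\lambda^{n_{j-1}}/(1-\lambda)$. From step $n_j$ on, the vote $\chi_j$ equals $\omega_j$.

We now describe \emph{stage $j$}, which leads from $z$ to a point settled on $v'0$ or on $v'1$. Write $n=n_j$ and $N=N_j$. First follow an element of $[v'0]$ for $n$ steps. Then look at the first $N^3-n-N$ letters of $w_j$.
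\begin{itemize}
\item If they contain a run, follow an element of $[v'1]$ for $n+N^3$ steps. The old run stays in the window until a new one is complete. So $m_j$ remains $1$, and at most $n$ further votes are charged, all of them zeros.
\item If they do not, keep on the same path for $N^3$ steps. All the votes are zeros, and after $n+N$ steps no run is left. So at most $n+N$ further votes are charged.
\end{itemize}
The stage lasts at most $2n+N^3$ steps. The sum of $g_j$ over it is at most
$$n\,\frac{C_j}{N}+(n+N)\,\frac{3C_j}{N^2}\le(2n+3)\frac{C_j}{N}.$$

Starting from $x$, perform the stages $J+1,J+2,\ldots$ in turn. The $g_j$ with $j\le J$ vanish along the resulting path. For $j>J$, at most $L_j$ steps precede stage $j$, and $g_j$ vanishes after that stage. By \eqref{scales}, the sum of $g_j$ along the whole path is at most $2^{-j}$. Hence the total cost is at most
$$\eta_J=2^{-J}+\frac2{1-\lambda}\sum_{j\ge J}\lambda^{n_j}.$$
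Stage $j$ ends within $\lambda^{n_j}$ of the compact set $\pi^{-1}[v]$. So the path accumulates at a point $p$ of this set, and $S(p,x)\le\eta_J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{memory}]
Take $K=Z$ and $f=G\circ\pi$. If $x$ is settled on $v$, the two lemmas give
$$\min_{[v]}G\le u_f(x)\le\max_{[v]}G+\eta_{|v|}.$$
So \eqref{lim} holds, and theorem~\ref{classification} provides the extension.
\end{proof}

\sect{5. Imposing the Inequalities}

Let $\widetilde V$, $\gamma_v$, $C_j$ and $\mathcal F$ be as in lemma~\ref{normal}, and let $c$, $Z$ and $\pi$ be given by proposition~\ref{memory}.

\begin{proposition}\label{cutting}
There is a cost $c'$ on a full shift such that $\Cal(c')$ is isomorphic to $\widetilde V$.
\end{proposition}

The inequalities \eqref{ternary} will be forced by continuity. We shall arrange two sequences with a common limit. Along the first, a calibrated sub-action is at most $G(\omega^0)+t$, thanks to a route that is free of charge. Along the second, that route has a toll and waiting forever is infinitely expensive. The bound can then be met only by going to $\omega^1$ or to $\omega^2$.

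Take a continuous surjection $H:Y\to[-1,1]$. It satisfies \eqref{harnack} because $C_j\ge2$, so $H\circ\pi$ extends to some $h\in\Cal(c)$. As $S\ge0$, the representation formula gives $h\ge-1$. Consider the non-empty compact set
$$\mathcal E=\{(p_0,p_1,p_2,p_3)\in Z^4:(\pi p_0,\pi p_1,\pi p_2,h(p_3))\in\mathcal F\}\subset X^4.$$

Our alphabet is $\mathcal A=\{\mathsf r_0,\mathsf r_1,\mathsf r_2,\mathsf0,\mathsf1\}\times\{0,1\}^4$. The first entry of a letter $a=(e,b_0,b_1,b_2,b_3)$ is its \emph{command}. Define four continuous \emph{registers} $R_k:\mathcal A^{\mathbb N}\to X$, $0\le k\le3$, by
$$R_k(ax)=\begin{cases}b_kR_k(x)&\text{if }e\in\{\mathsf0,\mathsf1\},\\ b_0R_i(x)&\text{if }e=\mathsf r_i,\end{cases}$$
and write $R=(R_0,R_1,R_2,R_3)$. A point is \emph{resting} if its first command is one of the $\mathsf r_i$. Its four registers are then equal.

Put $B_n=\mathsf1\mathsf0^n$. We need three functions of the sequence of commands of $x$.
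\begin{itemize}
\item $T(x)\le\infty$ is the number of commands that precede the first $\mathsf r_i$.
\item $\kappa(x)=1/n$ if, for some $1\le i\le n$, the commands begin with $B_i\cdots B_n\mathsf1$ but not with $B_i\cdots B_{n+1}\mathsf1$. Otherwise $\kappa(x)=0$.
\item $\rho(x)=0$ if the commands begin with $B_1\mathsf1$. Otherwise $\rho(x)=2$.
\end{itemize}
The sets $\{\kappa=1/n\}$ are disjoint and clopen, so $\kappa$ is continuous. At points that are not resting, define the \emph{surcharge}
$$\psi(x)=\dist(R(x),\mathcal E)+\frac2{T(x)}+\kappa(x).$$
The cost is the continuous function
$$c'(ax)=\begin{cases}c(R_0(ax))&\text{if }e\in\{\mathsf r_1,\mathsf r_2\},\\ c(R_0(ax))+h(R_3(x))+\rho(x)&\text{if }e=\mathsf r_0,\\ \sum_{k=0}^3c(R_k(ax))+\psi(ax)&\text{if }e\in\{\mathsf0,\mathsf1\}.\end{cases}$$

An \emph{exit} from $x$ is a path $x^0,\ldots,x^n$ from $x$ whose first resting point at a positive time is $x^n$. Its \emph{type} is $i$ if the first command of $x^n$ is $\mathsf r_i$. Its total surcharge is $\Psi=\sum_{0<t<n}\psi(x^t)$. Given $u\in C^0(X)$ with $u\circ\sigma\le u+c$, the \emph{value} of the exit is its cost plus $u(R_0(x^n))$. Applying the sub-action inequalities for $u$ and $h$ along the registers, we get
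\begin{equation}\label{exit}
\text{value}\ge\begin{cases}u(R_i(x))+\Psi&\text{for type }i=1,2,\\ u(R_0(x))+h(R_3(x))+\rho(x^{n-1})+\Psi&\text{for type }0.\end{cases}
\end{equation}
If $x$ is resting, then $\rho(x)=2$, and $\Psi\ge2$ whenever $n\ge2$. As $h\ge-1$, we deduce:
\begin{quote}
$(*)$ From a resting point $x$, every exit other than a single step of type $1$ or $2$ has value at least $u(R_0(x))+1$.
\end{quote}

\begin{proof}[Proof of Proposition~\ref{cutting}]
\emph{From $\Cal(c')$ to $C^0(Y)$.} Let $U\in\Cal(c')$. The functions $T$, $\kappa$ and $\rho$ do not distinguish between the $\mathsf r_i$, nor do they read past the first of them. So lemma~\ref{forget} applies to any two resting points with the same registers. Hence $U=u\circ R_0$ at resting points, where
$$u(s)=U\big((\mathsf r_1,s_n,s_n,s_n,s_n)_{n\ge0}\big)$$
is continuous. Steps with command $\mathsf r_1$ show that $u\circ\sigma\le u+c$.

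If $T(x)<\infty$, an infinite calibrated path from $x$ must meet a resting point at a positive time. Otherwise the terms $2/T$ would make its cost infinite. Thus $U(x)$ is the least value of an exit from $x$. Such points $x$ are dense, so $u$ determines $U$. Moreover, $(*)$ gives $u\in\Cal(c)$.

On the minimal set $Z_\omega$ we have $u\circ\sigma\le u$, so $u$ is constant there. Therefore $u|_Z=G\circ\pi$ with $G\in C^0(Y)$, and $G$ determines $u$ by theorem~\ref{classification}. The map $U\mapsto G$ is injective and commutes with minima and constants. We must show that its image is $\widetilde V$.

\emph{The image is contained in $\widetilde V$.} Fix $(\omega^0,\omega^1,\omega^2,t)\in\mathcal F$, and choose $p=(p_0,p_1,p_2,p_3)\in\mathcal E$ lying over this tuple. Consider three points of $\mathcal A^{\mathbb N}$ whose four sequences of bits are $p_0,\ldots,p_3$, and whose commands are as follows:
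$$x_*:\ \mathsf0^\infty,\qquad x_N:\ \mathsf0^NB_{N+1}B_{N+2}\cdots,\qquad x'_N:\ \mathsf0^N\mathsf r_1\mathsf0^\infty.$$
Both $x_N$ and $x'_N$ tend to $x_*$, and $R(x_N)=R(x_*)=p$.

Prepend the commands $B_1\cdots B_{N-1}\mathsf1$ to $x_N$, choosing the bits so that each register stays in its own minimal set. Along this path $R\in\mathcal E$, $T=\infty$ and $\kappa=0$, so the cost is zero. We reach a point with commands $B_1B_2\cdots$, at which $\rho=0$. One more step, with command $\mathsf r_0$ and with $R_0$ staying in $Z_{\omega^0}$, gives
$$U(x_N)\le G(\omega^0)+t.$$

Next, consider an exit $x^0,\ldots,x^n$ of type $0$ from $x'_N$. We claim that $\rho(x^{n-1})+\Psi\ge1$. If $\rho(x^{n-1})=0$, the commands of $x^{n-1}$ begin with $B_1\cdots B_k\mathsf1$ for a maximal $k\ge1$. This word ends in $\mathsf1$ and contains no $\mathsf r_i$, so it lies within the prepended commands. The $k$ points at which $B_1,\ldots,B_k$ begin therefore belong to the path, and $\kappa=1/k$ at each of them. This proves the claim. By \eqref{exit},
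$$U(x'_N)\ge\min\{u(R_1),\ u(R_2),\ u(R_0)+h(R_3)+1\},$$
with the registers evaluated at $x'_N$. Letting $N\to\infty$ in both estimates, we obtain
$$\min\{G(\omega^1),\ G(\omega^2),\ G(\omega^0)+t+1\}\le U(x_*)\le G(\omega^0)+t.$$
So $G$ satisfies \eqref{ternary}, and $G\in\widetilde V$.

\emph{The image contains $\widetilde V$.} Let $G\in\widetilde V$, and use proposition~\ref{memory} to extend $G\circ\pi$ to $u\in\Cal(c)$. Define $U(x)$ as the infimum of the values of the exits from $x$. Since $u$ is calibrated, some exit of length one has the value
$$W(x)=\min\{u(R_1(x)),u(R_2(x))\}.$$
Together with \eqref{exit} and $(*)$, this shows that $U$ is bounded and equals $u\circ R_0$ at resting points. Splitting off the first step then shows that $U$ solves \eqref{cal} for $c'$.

Only continuity is left to prove. Let $U_N$ be the minimum of the values of the exits of length at most $N+1$, which is a continuous function. In computing $U$, we need only consider exits of value at most $\max u$. By \eqref{exit}, these have $\Psi\le b$, where $b=\max u-\min u+1$. If such an exit is longer than $N+1$, then $\dist(R(x^k),\mathcal E)\le b/N$ for some $1\le k\le N$. By \eqref{ternary} and uniform continuity,
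$$W(x^k)\le u(R_0(x^k))+h(R_3(x^k))+\epsilon_N,$$
where $\epsilon_N\ge0$ tends to $0$ and does not depend on the path. By \eqref{exit} applied at $x^k$, the rest of the exit has value at least $W(x^k)-\epsilon_N$. We may replace it by a single step of value $W(x^k)$. Hence $U\le U_N\le U+\epsilon_N$, and $U$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
To see that (a) implies (b), take $V'=\Cal(A)$.

Assume (b), and let $\mathcal A'$ be the alphabet of $\Sigma'$. Map the full shift on $\mathcal A'$ onto $\Sigma'$ by inserting a fixed connecting word inside each forbidden pair of consecutive letters. Compose this with a map from $X$ given by lemma~\ref{coding}(i). We get a continuous surjection $\Theta:X\to\Sigma'$ such that $\Theta(\sigma z)=\sigma^{k(z)}\Theta(z)$, with $k(z)\ge0$ bounded. The cone $\{F\circ\Theta:F\in V'\}$ is isomorphic to $V$ and satisfies the hypothesis of lemma~\ref{normal}.

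Proposition~\ref{cutting} and lemma~\ref{coding}(ii) now give a cost $c$ on $\Sigma$ with $\Cal(c)$ isomorphic to $V$. Since \eqref{cal} has a continuous solution, $\int c\,d\mu\ge0$ for every invariant probability $\mu$. Equality holds for the limits of the empirical measures of a calibrated path. So $c$ is the cost of $A=-c\circ\tau$, which proves (a).

Finally, suppose that $V\subset C^0(Q)$ has bounded oscillations. Pulling it back by a continuous surjection $X\to Q$ gives (b).
\end{proof}

The bound in (b) is one-sided, and it does not force bounded oscillations. The cone $\{F\in C^0(X):F\circ\sigma\le F+1\}$ contains $-\min\{n,\nu\}$ for every $n$, where $\nu(x)$ counts the initial zeros of $x$. So, in contrast with the H\"older case, the set of calibrated sub-actions can be unbounded modulo constants.

Our construction gives no useful estimate for the modulus of continuity of the potential. We do not know whether cones that admit no description by domination occur for every modulus that fails the Dini condition.

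\end{document}
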